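\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spn}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
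\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Shearlet groups inside the symplectic group and its coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected shearlet group in dimension $d$ is isomorphic to a subgroup of $\Sp(d,\RR)$.
Dahlke, De Mari, De Vito, H\"auser, Steidl and Teschke proved for $d=2$ that the full shearlet
group embeds neither into $\Sp(d,\RR)$ nor into its coverings, and conjectured the same for all $d$.
We prove this conjecture for every anisotropy parameter, for all generalized shearlet groups, and
without assuming continuity. We then decide exactly which coverings of which symplectic groups
contain a given full group. For the usual shearlet group the condition is $n\ge d+1$, for every
covering of $\Sp(n,\RR)$. For the Toeplitz shearlet group in odd dimension it is $n\ge d+1$ for the
symplectic group, but $n\ge d+2$ for the metaplectic group.

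In the second part we classify the embeddings of the connected shearlet group into $\Sp(d,\RR)$ in
terms of cubic forms, and we determine the generalized shearlet groups whose embedding is unique.
Up to a reflection, all embeddings yield the same metaplectic representation.
\end{abstract}

\textbf{Mathematics Subject Classification} 22E15, 22E27, 22E60, 17B10, 42C40

\section{Introduction}

The continuous shearlet transform comes from a square integrable representation of a group of
translations, shears and dilations of $\RR^d$. If only positive dilations are allowed, this group is a
subgroup of the symplectic group $\Sp(d,\RR)$, and its representation is contained in the metaplectic
one. The full shearlet group has in addition the reflection $x\mapsto-x$, which makes its
representation on $L_2(\RR^d)$ irreducible. Dahlke, De Mari, De Vito, H\"auser, Steidl and Teschke
\cite[Theorem~3.5]{DDDHST} showed that for $d=2$ and anisotropy $\gamma\in(0,1)$ the full group has
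no continuous embedding into $\Sp(2,\RR)$ or its coverings. Their proof goes through the normal forms of
$4\times4$ Hamiltonian matrices and shows that the embedding of the connected group is essentially
unique for $\gamma\ne\frac13,\frac23$. They conjectured that the non-embedding result holds in every
dimension.

We prove the conjecture for all generalized shearlet groups in the sense of F\"uhr and Raisi Tousi
\cite{FR} and for arbitrary, possibly discontinuous, homomorphisms (Theorem~\ref{thm:no}).
The reason is that in $\fsp(d,\RR)$ the central translation is forced to have rank one. Its
Hamiltonian is then semidefinite, and no symplectic matrix can change its sign. Our main result,
Theorem~\ref{thm:main}, gives the optimal form of the statement: a necessary and sufficient condition for
a full generalized shearlet group to embed into a given covering of $\Sp(n,\RR)$, for any $n$.
The uniqueness theorem of \cite{DDDHST} also extends to all dimensions, and we find its exact range
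(Theorems~\ref{thm:class} and~\ref{thm:unique}). For instance, for the customary value $\gamma=1/d$
the embedding is unique in every dimension except $d=3$, where there are five.

Embeddings of connected shearlet groups into the symplectic group appear in \cite{Ki,CK,DD,DDDHST}.
Alberti, Dahlke, De Mari, De Vito and F\"uhr \cite{ADDDF} constructed one for every connected generalized
shearlet group. Their introduction also asserts that full groups never embed, with reference to the
planar case; we know of no earlier proof for $d>2$. Decompositions of the metaplectic representation
into wavelet representations were obtained for explicitly given subgroups in \cite{NS,SS}.
We borrow three ideas. The construction of subgroups from equivariant quadratic maps is that of
De Mari and De Vito \cite{DD}. Bounding the dimension of a representation by evaluating at a vector not
killed by the center is Burde's method for Heisenberg algebras \cite{Bu}. Cubic forms with isotropic support
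were used by Baues and Cort\'es \cite{BC} to classify abelian simply transitive groups of affine symplectic maps.

\emph{Organization of the paper}:
Section~\ref{sec2} introduces the groups and constructs the embeddings we need.
Section~\ref{sec3} contains the proof of the conjecture and the main theorem.
The latter rests on an analysis of the borderline case $n=d+1$, which is carried out in Section~\ref{sec4}.
Section~\ref{sec5} treats the embeddings of the connected groups and their metaplectic representations.

\section{Shearlet groups and their symplectic realizations}\label{sec2}

Throughout, $d\ge2$, and an \emph{embedding} is an injective continuous homomorphism.

\subsection{Shearlet, Toeplitz shearlet and generalized shearlet groups}

Let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. We fix
\begin{itemize}
\item a commutative associative algebra $\fs$ of strictly upper triangular real $d\times d$ matrices which has a
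basis $X_2,\dots,X_d$ with $e_1^\top X_i=e_i^\top$;
\item a matrix $Y=\diag(1,\lambda_2,\dots,\lambda_d)$ with $[Y,\fs]\subset\fs$.
\end{itemize}
Put $S=\exp\fs=I+\fs$, $H^+=\{se^{rY}:s\in S,\ r\in\RR\}$ and $H=H^+\cup(-H^+)$. The \emph{full} and the
\emph{connected generalized shearlet group} are
\[
G=\RR^d\rtimes H,\qquad G^+=\RR^d\rtimes H^+,\qquad (t,h)(t',h')=(t+ht',hh').
\]
By \cite[Section~2.3]{ADDDF}, the groups $H$ are exactly the generalized shearlet dilation groups of \cite{FR}.
The two families studied in \cite{DDDHST} are the following.
\begin{itemize}
\item The \emph{shearlet groups} $\Sh$, $\Sh^+$ have $X_i=e_1e_i^\top$ and $\lambda_i=\gamma\in\RR$ for all $i$.
\item The \emph{Toeplitz shearlet groups} $\Sh_T$, $\Sh_T^+$ have $Y=I$ and $X_i=X_2^{i-1}$, where $X_2$ is the
upper shift matrix.
\end{itemize}

The Lie algebra of $G$ is $\fg=\fn\oplus\RR Y$, where $\fn=\RR^d\oplus\fs$ is the Lie algebra of the nilpotent
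group $N=\RR^d\rtimes S$. For $t\in\RR^d$ and $X\in\fs$ we have
\[
[X,t]=Xt,\qquad [Y,t]=Yt,\qquad [Y,X_i]=(1-\lambda_i)X_i .
\]
The translation $T:=e_1$ is central in $\fn$, and $[Y,T]=T$. For $k\ge2$ the $k$-th row of $X_i$ is
$e_1^\top X_kX_i=e_1^\top X_iX_k=e_i^\top X_k$, whose first $i$ entries vanish. Hence
\begin{equation}\label{eq:tri}
X_ie_j=\delta_{ij}T\qquad\text{for } j\le i .
\end{equation}
Conjugation by $(0,-I)$ is the automorphism $R(t,h)=(-t,h)$ of $G^+$. We set
\[
\cO_\pm=\{f\in\fg^*:\pm f(T)>0\}.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The groups $G$ and $G^+$ have trivial center.
\item If $f(T)\ne0$, the form $f([\,\cdot\,,\cdot\,])$ on $\fg$ is nondegenerate. The coadjoint action of $G^+$ on
each of $\cO_\pm$ is simply transitive.
\item The nilradical of $\fg$ is $\fn$, and the center of $\fn$ is $\RR T$.
\end{enumerate}
\end{lemma}

\begin{proof}
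(i) If $(t,h)$ commutes with all translations, then $h=I$. If it also commutes with $H^+$, then $\fs t=0$, so
$t\in\RR T$, and $e^Yt=t$, so $t=0$.

(ii) The subspace $\RR^d$ is isotropic. By \eqref{eq:tri} its pairing with $Y,X_2,\dots,X_d$ is given by a
triangular matrix with diagonal entries $f(T)$. So the form is nondegenerate, and all orbits in the invariant
half-spaces $\cO_\pm$ are open. Each half-space is connected, hence a single orbit. The orbit map is a covering
of a simply connected space, hence bijective.

(iii) The nilpotent ideal $\fn$ has codimension one and $\fg$ is not nilpotent. The center of $\fn$ is orthogonal
to the hyperplane $\fn$ for the form in (ii), so it is a line.
\end{proof}

\subsection{Relation to subgroups of the symplectic group}\label{sec:constr}

We equip $V=\RR^{2n}$ with the form $\omega(v,w)=w^\top Jv$, where
$J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $X\in\fsp(n,\RR)$ the bilinear form
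$\omega(Xv,w)$ is symmetric, so $X$ is determined by its \emph{Hamiltonian} $q_X(v)=\frac12\omega(Xv,v)$.
Expanding the commutator gives
\begin{equation}\label{eq:moment}
\omega(Xv,X'v)=q_{[X,X']}(v).
\end{equation}

Let $\cA=\RR I\oplus\fs$. This commutative algebra is the dual of $\RR^d$ under
$\langle a,t\rangle=e_1^\top at$, and $I,X_2,\dots,X_d$ is the dual basis. We write $a_1=\langle a,T\rangle$; the
element $a$ is invertible if and only if $a_1\ne0$. The maps $\alpha_r(a)=e^{rY}ae^{-rY}$ are automorphisms of $\cA$,
and the contragredient action of $h=\eps se^{rY}\in H$, $\eps=\pm1$, is
\[
h\cdot a=\eps e^{-r}s^{-1}\alpha_r(a).
\]
The next lemma is the construction of \cite{DD}.

\begin{lemma}\label{lem:constr}
Let $\tau$ be a continuous representation of $H$ (or $H^+$) on $\RR^n$. Let $\Phi\colon\RR^n\to\cA$ be a homogeneous
quadratic map whose values span $\cA$, with $\Phi(\tau(h)x)=h\cdot\Phi(x)$. Define symmetric matrices $\sigma(t)$ by
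$x^\top\sigma(t)x=\langle\Phi(x),t\rangle$. Then
\[
\kappa(t,h)=\begin{pmatrix}\tau(h)&0\\ \sigma(t)\tau(h)&\tau(h)^{-\top}\end{pmatrix}
\]
is an embedding of $G$ (or $G^+$) into $\Sp(n,\RR)$.
\end{lemma}

\begin{proof}
Equivariance of $\Phi$ gives $\tau(h)^{-\top}\sigma(t)\tau(h)^{-1}=\sigma(ht)$, so $\kappa$ is a homomorphism.
If $\kappa(t,h)=I$, then $h$ fixes and $t$ annihilates all values of $\Phi$. Thus $(t,h)=(0,I)$.
\end{proof}

We use three instances. The first two embed $G^+$ into $\Sp(d,\RR)$, with $\RR^d$ identified with $\cA$:
\begin{align}
\kappa^+:&\qquad \tau(e^Xe^{rY})x=e^{-r/2}e^{-X}\alpha_r(x),&&\Phi(x)=x_1x,\label{eq:k1}\\
\kappa^{\square}:&\qquad \tau(e^Xe^{rY})x=e^{-r/2}e^{-X/2}\alpha_r(x),&&\Phi(x)=x^2.\label{eq:k2}
\end{align}
Here $X\in\fs$. For $\Sh^+$ and $\Sh^+_T$, the map $\kappa^+$ is the embedding of \cite{DDDHST}; for the general case
see \cite{ADDDF}.

For the third we call a vector space decomposition $\fs=\fs_+\oplus\fs_-$ a \emph{splitting} if both summands are
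$\ad Y$-invariant associative subalgebras. A summand may be zero, and $\fs_+\fs_-$ need not vanish. Given a splitting, write
$X=X_++X_-$ and define on the $(d+1)$-dimensional space $(\RR I\oplus\fs_+)\times(\RR I\oplus\fs_-)$
\begin{equation}\label{eq:k3}
\tau(\eps e^Xe^{rY})(x,y)=e^{-r/2}\bigl(e^{-X_+}\alpha_r(x),\ \eps e^{-X_-}\alpha_r(y)\bigr),\qquad \Phi(x,y)=xy .
\end{equation}
This gives an embedding of the full group $G$ into $\Sp(d+1,\RR)$. The trivial splitting $\fs=\fs\oplus0$ is always available.

\section{Embedding of the full shearlet group}\label{sec3}

The argument has three steps: a) attach to any injective homomorphism a nilpotent representation of $\fn$;
b) show that for $n=d$ it sends $T$ to a matrix of rank one, which settles the conjecture; c) for $n>d$, decide when the
image of the reflection lifts to an involution in a covering group.

\begin{lemma}\label{lem:lin}
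Let $L$ be a connected Lie group with Lie algebra $\fsp(n,\RR)$, and let $\rho$ be an injective homomorphism from $G$ or
$G^+$ into $L$, not necessarily continuous. Then there is a $\QQ$-linear map $\phi\colon\fn\to\fsp(n,\RR)$ such that
\begin{enumerate}[(i)]
\item $\phi$ preserves brackets, and the real span of $\phi(\fn)$ consists of nilpotent matrices;
\item $\phi(\Ad(g)X)=\Ad(\rho(g))\phi(X)$ for all $g$ in the domain of $\rho$;
\item $\phi(T)\neq0$.
\end{enumerate}
If $\rho$ is continuous, then $\phi$ is $\RR$-linear.
\end{lemma}

\begin{proof}
Let $\theta=\Ad\circ\rho$, and let $M$ be the Zariski closure of $\theta(N)$ in the automorphism group of
$\fsp(n,\mathbb C)$. It is nilpotent. It is connected because $N$ is divisible and so has no proper subgroup of finite index.
A connected nilpotent algebraic group is the direct product $M_s\times M_u$ of a central torus and the group of its unipotent
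elements \cite[Theorem~10.6]{Bo}. Therefore the unipotent part $g\mapsto\theta(g)_u$ is a homomorphism $N\to M_u$, which is
continuous if $\rho$ is.

Its values are real unipotent automorphisms. Their logarithms are derivations of $\fsp(n,\RR)$, hence inner, and we can define
$\phi$ by
\[
\ad\phi(X)=\log\bigl(\theta(\exp X)_u\bigr).
\]
In $N$ and in $M_u$ rational powers are unique. Sums and brackets of logarithms are expressed through products and rational
powers by the inverse Baker--Campbell--Hausdorff formulas (the Mal'cev correspondence, \cite[Chapter~10]{Kh}). Hence $\phi$ is a
homomorphism of Lie algebras over $\QQ$. It is continuous, and so $\RR$-linear, if $\rho$ is continuous. The span of
$\ad\phi(\fn)$ lies in the Lie algebra of $M_u$, and $\ad$-nilpotent elements of $\fsp(n,\RR)$ are nilpotent matrices. This proves (i).
Property (ii) follows from the uniqueness of the Jordan decomposition.

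By \eqref{eq:tri}, $\exp T$ is the commutator of $(0,I+X_2)$ and $(e_2,I)$. So $\theta(\exp T)\in[M,M]\subset M_u$. If
$\phi(T)=0$, then $\theta(\exp T)$ is the identity and $\rho(\exp T)$ is central in $L$. This contradicts
Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\phi\colon\fn\to\fsp(n,\RR)$ be $\QQ$-linear with properties (i) and (iii) of Lemma~\ref{lem:lin}, and put $Z=\phi(T)$.
Then $n\ge d$. If $n=d$, there is a vector $z\ne0$, annihilated by $\phi(\fn)$, such that
\[
ZV=\RR z,\qquad q_Z=c\,\omega(z,\cdot\,)^2\quad\text{with } c\neq0,
\]
and $\phi(\fn)v$ spans $z^\perp$ for every $v\notin z^\perp$.
\end{lemma}

\begin{proof}
Let $q_Z(v)\ne0$, and let $U$ be spanned by the vectors $\phi(X_i)v$ and $\phi(e_j)v$, $2\le i,j\le d$. By \eqref{eq:moment} the
$\phi(e_j)v$ are mutually orthogonal, and by \eqref{eq:tri}
\[
\omega\bigl(\phi(X_i)v,\phi(e_j)v\bigr)=\delta_{ij}\,q_Z(v)\qquad\text{for }j\le i .
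\]
So the Gram matrix of these vectors is invertible, and $U$ is a symplectic subspace of dimension $2d-2$. Since $T$ is central,
\eqref{eq:moment} shows that the nonzero vector $Zv$ lies in $U^\perp$. Hence $2n>2d-2$.

Suppose $n=d$. Then $U\oplus\RR Zv=(Zv)^\perp$. By Engel's theorem there is a vector $z\ne0$, independent of $v$, which is
annihilated by $\phi(\fn)$. It is orthogonal to every $\phi(X)v$, hence to $(Zv)^\perp$. So $Zv\in\RR z$. This holds for all $v$ in a
nonempty open set, and thus $ZV=\RR z$. The symmetric form $\omega(Z\,\cdot\,,\cdot\,)$ then has kernel $z^\perp$, which gives the formula
for $q_Z$. Finally $U\oplus\RR Zv=z^\perp$ whenever $v\notin z^\perp$.
\end{proof}

The conjecture of \cite{DDDHST} is the case $G=\Sh$, $n=d$ of the following theorem.

\begin{theorem}\label{thm:no}
Let $L$ be a connected Lie group with Lie algebra $\fsp(n,\RR)$. If $n\le d$, there is no injective homomorphism, continuous or not,
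from $G$ into $L$. If $n<d$, there is none from $G^+$ into $L$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lin} and~\ref{lem:rank}, only the case of $\rho\colon G\to L$ with $n=d$ remains. Since $L$ is connected, it has
the same adjoint group as $\Sp(d,\RR)$. So $\Ad\rho(0,-I)$ is conjugation by some $A\in\Sp(d,\RR)$. Lemma~\ref{lem:lin}(ii) gives
$AZA^{-1}=-Z$, that is, $q_Z\circ A^{-1}=-q_Z$. But $q_Z$ is nonzero and semidefinite by Lemma~\ref{lem:rank}.
\end{proof}

Connectedness of $L$ cannot be dropped. Sending $(0,-I)$ to the anti-symplectic matrix $\diag(I,-I)$ extends $\kappa^+$ to an
embedding of $G$ into the group of matrices that preserve $\omega$ up to sign.

We turn to $n>d$. For an embedding $\rho\colon G\to\Sp(n,\RR)$, the matrix $A=\rho(0,-I)$ is an involution. Its eigenspaces
$V_\pm$ for the eigenvalues $\pm1$ are orthogonal symplectic subspaces, and we denote their dimensions by $2n_\pm(\rho)$.
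As $\pi_1(\Sp(n,\RR))=\ZZ$, there is one connected covering group with $k$ sheets for each $k\in\{1,2,\dots,\infty\}$. For $k=2$ it is the
metaplectic group. The value $k=\infty$ does not count as odd.

\begin{lemma}\label{lem:lift}
Let $p\colon L\to\Sp(n,\RR)$ be the covering with $k$ sheets. Then $G$ embeds into $L$ if and only if there is an embedding
$\rho\colon G\to\Sp(n,\RR)$ such that $k$ is odd or $n_-(\rho)$ is even.
\end{lemma}

\begin{proof}
The kernel of $p$ is central and $G$ has trivial center. So every embedding into $L$ is a lift of an embedding $\rho$ into
$\Sp(n,\RR)$. Conversely, let $\rho$ be given. Since $G^+$ is simply connected, $\rho|_{G^+}$ has a unique continuous lift
$\tilde\rho$. By uniqueness, $\tilde A\tilde\rho(g)\tilde A^{-1}=\tilde\rho(Rg)$ for every $\tilde A\in p^{-1}(A)$. Thus $\rho$ lifts if and
only if some such $\tilde A$ satisfies $\tilde A^2=1$.

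Up to conjugation, $A$ is the value at $\vartheta=\pi$ of the one-parameter group
$\diag(I_{n_+},e^{i\vartheta}I_{n_-})$ in $\mathrm U(n)\subset\Sp(n,\RR)$. The determinant on $\mathrm U(n)$ identifies the fundamental
group with $\ZZ$, and $\ker p$ with $\ZZ/k\ZZ$ (with $\ZZ$ if $k=\infty$). The loop $0\le\vartheta\le2\pi$ has class $n_-$. So the squares
of the lifts of $A$ are the classes $n_-+2m$, $m\in\ZZ$. One of them is zero exactly when $k$ is odd or $n_-$ is even.
\end{proof}

It remains to know which values $n_-(\rho)$ occur for $n=d+1$. The answer is the next theorem, whose proof is deferred to
Section~\ref{sec4}.

\begin{theorem}\label{thm:split}
There is an embedding $\rho\colon G\to\Sp(d+1,\RR)$ with prescribed values $n_\pm(\rho)=n_\pm$ if and only if $\fs$ has a splitting
with $\dim\fs_\pm=n_\pm-1$.
\end{theorem}

We can now state our main result.

\begin{theorem}\label{thm:main}
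Let $G$ be a full generalized shearlet group in dimension $d\ge2$, and let $L$ be the covering of $\Sp(n,\RR)$ with $k$ sheets.
Then $G$ embeds into $L$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $n\ge d+2$;
\item $n=d+1$ and $k$ is odd;
\item $n=d+1$ and $\fs$ has a splitting with a summand of odd dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:no} excludes $n\le d$. For $n=d+1$ combine Lemma~\ref{lem:lift} with Theorem~\ref{thm:split}, noting that the trivial
splitting always exists and that the summands of a splitting can be interchanged. For $n\ge d+2$ take the direct sum of an embedding
into $\Sp(d+1,\RR)$ and a homomorphism $G/G^+\to\Sp(n-d-1,\RR)$. The latter can be chosen so that $n_-$ becomes even, and
Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{corollary}
\begin{enumerate}[(i)]
\item Let $G=\Sh$ with arbitrary $d\ge2$ and $\gamma\in\RR$, or let $G$ be arbitrary and $d$ even. Then $G$ is isomorphic to a subgroup
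of a connected Lie group with Lie algebra $\fsp(n,\RR)$ if and only if $n\ge d+1$.
\item For odd $d$, the group $\Sh_T$ embeds into $\Sp(n,\RR)$ if and only if $n\ge d+1$. It embeds into the metaplectic or the universal
covering if and only if $n\geq d+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For even $d$ the trivial splitting has a summand of odd dimension $d-1$. For $\Sh$ every subspace of $\fs$ is an invariant subalgebra.
In both cases $G$ embeds into the universal covering for $n\ge d+1$. Having trivial center, it then embeds into every quotient by a
discrete central subgroup. The converse is Theorem~\ref{thm:no}.

(ii) Here $\fs\cong x\RR[x]/(x^d)$. In any splitting one summand contains an element outside $\fs^2$, and such an element generates $\fs$.
So the summands have the even dimensions $0$ and $d-1$.
\end{proof}

Unlike Theorem~\ref{thm:no}, the obstruction for $n=d+1$ is proved only for continuous homomorphisms.

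\section{Proof of Theorem~\ref{thm:split}}\label{sec4}

Given a splitting, the embedding defined by \eqref{eq:k3} has $n_\pm=\dim\fs_\pm+1$. Conversely, let $\rho\colon G\to\Sp(d+1,\RR)$ be an
embedding, and let $\phi$ be the $\RR$-linear map of Lemma~\ref{lem:lin}. In this section we write $\wh X=\phi(X)$ for $X\in\fn$,
$Z=\wh T$, and $\wh Y=\rho_*Y$. By Lemma~\ref{lem:lin}(ii), the matrices $\wh X$, $X\in\fs$, preserve $V_+$ and $V_-$, while the
matrices $\wh t$, $t\in\RR^d$, interchange them. Moreover $\wh Y$ preserves $V_\pm$, and $[\wh Y,\wh X]=\wh{[Y,X]}$ for $X\in\fn$.
These are the only properties of $V_\pm$ we use, so the roles of the two signs are symmetric.

\subsection{A bilinear map into the shearing algebra}

Define $B\colon V_+\times V_-\to\cA$ by
\[
\langle B(x,y),t\rangle=\omega(\wh t\,x,y)=\omega(\wh t\,y,x).
\]
For $X\in\fs$ we have $\langle Xa,t\rangle=\langle a,Xt\rangle$ and $\wh{Xt}=[\wh X,\wh t\,]$. This yields
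\begin{equation}\label{eq:equiv}
X\,B(x,y)=-B(\wh Xx,y)-B(x,\wh Xy).
\end{equation}
By \eqref{eq:moment} the spaces $K_x=\{\wh t\,x:t\in\RR^d\}\subset V_-$ and $K_y=\{\wh t\,y:t\in\RR^d\}\subset V_+$ are isotropic.
We call $(x,y)$ \emph{regular} if $\omega(Zx,y)\neq0$. Regular pairs exist, because $Z$ is nonzero and interchanges $V_\pm$.
For a regular pair, $u=B(x,y)$ is invertible in $\cA$, and we put
\[
E_+=B(V_+,y),\qquad E_-=B(x,V_-),\qquad \fs_\pm=\{X\in\fs:Xu\in E_\pm\}.
\]

\begin{lemma}\label{lem:count}
For every regular pair, $E_+\cap E_-=\RR u$, $\fs=\fs_+\oplus\fs_-$ and $\dim\fs_\pm=n_\pm-1$. Moreover
\begin{equation}\label{eq:span}
V_-=K_x+\wh\fs y+\RR y,\qquad V_+=K_y+\wh\fs x+\RR x .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $B(x,\cdot\,)$ is the orthogonal complement of $K_x$ in $V_-$. Hence $\dim E_-=\dim K_x\le n_-$, and likewise
$\dim E_+=\dim K_y\le n_+$. We have $u\in E_+\cap E_-$, and by \eqref{eq:equiv}
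\[
\cA=\cA u=\RR u+\fs u\subset E_++E_- .
\]
Therefore $d\le\dim E_++\dim E_--1\le n_++n_--1=d$, and equality holds throughout. So $\dim E_\pm=n_\pm$, $E_+\cap E_-=\RR u$, and
$K_x$, $K_y$ are Lagrangian in $V_-$, $V_+$. Multiplication by $u$ is a bijection of $\cA$ which maps $\RR I\oplus\fs_\pm$ onto $E_\pm$.
This gives the assertions on $\fs_\pm$.

For $X\in\fs_-$, equation \eqref{eq:equiv} shows that $B(\wh Xx,y)\in E_+\cap E_-=\RR u$, and then that
$Xu\in\RR u+B(x,\wh\fs y)$. Thus $B(x,\cdot\,)$ maps $\wh\fs y+\RR y$ onto $E_-$. Its kernel is $K_x$, and the first identity in
\eqref{eq:span} follows. The second is symmetric.
\end{proof}

\begin{lemma}\label{lem:lines}
The spaces $ZV_+$ and $ZV_-$ are lines $\RR z_-$ and $\RR z_+$, and both are annihilated by $\wh\fn$. A pair $(x,y)$ is regular if and only if
$x\notin z_+^\perp$ and $y\notin z_-^\perp$, and then
\begin{equation}\label{eq:hyper}
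K_x+\wh\fs y=z_-^\perp\cap V_-,\qquad K_y+\wh\fs x=z_+^\perp\cap V_+ .
\end{equation}
\end{lemma}

\begin{proof}
The common kernel of $\wh\fn$ is nonzero by Engel's theorem, and it is invariant under $A$. By symmetry we may assume that it contains a nonzero
$z_-\in V_-$. This vector is orthogonal to $K_x+\wh\fs y$. So by \eqref{eq:span}, $\omega(z_-,y)\ne0$ for every regular pair $(x,y)$. In other
words, for each $x\in V_+$ the functional $\omega(Zx,\cdot\,)$ on $V_-$ vanishes on $z_-^\perp\cap V_-$. Hence $ZV_+=\RR z_-$. The form
$\omega(Zx,y)=\omega(Zy,x)$ on $V_+\times V_-$ thus has rank one. So $ZV_-$ is a line too, and the description of regular pairs follows.

Fix a regular pair and take $z_+=Zy$. For $X\in\fs$, the nilpotent matrix $\wh X$ commutes with $Z$ and preserves $V_-$. It therefore preserves
$\RR z_+$, and $\wh Xz_+=0$. For $t\in\RR^d$ we have $\wh t\,z_+=Z\wh t\,y\in\RR z_-$, while
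$\omega(\wh t\,z_+,y)=\omega(\wh t\,y,Zy)=0$ because $K_y$ is isotropic. As $\omega(z_-,y)\ne0$, we get $\wh t\,z_+=0$.

The left-hand sides in \eqref{eq:hyper} are now contained in the right-hand sides, and equality follows from \eqref{eq:span}.
\end{proof}

\subsection{The splitting}

\begin{lemma}\label{lem:sub}
For every regular pair,
\[
\fs_+=\{X\in\fs:\wh Xy\in\RR z_-\},\qquad \fs_-=\{X\in\fs:\wh Xx\in\RR z_+\},
\]
and both spaces are associative subalgebras of $\fs$.
\end{lemma}

\begin{proof}
We treat $\fs_+$. Suppose $\wh Xy\in\RR z_-$. Then $B(x',\wh Xy)=0$ for all $x'\in V_+$, since $\wh t\,z_-=0$ for all $t$. By \eqref{eq:equiv},
\begin{equation}\label{eq:stable}
XE_+\subset E_+ .
\end{equation}
In particular $X\in\fs_+$.

Conversely, let $X\in\fs_+$. By \eqref{eq:equiv}, $B(x,\wh Xy)\in E_+\cap E_-=\RR u$. Its pairing with $T$ is
$\omega(Zx,\wh Xy)=-\omega(\wh XZx,y)=0$, whereas $\langle u,T\rangle\ne0$. So $B(x,\wh Xy)=0$, which means that $\wh Xy$ is orthogonal to $K_x$.
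It is also orthogonal to $\wh\fs y$, by \eqref{eq:moment} and because $\fs$ is commutative. Now \eqref{eq:hyper} gives $\wh Xy\in\RR z_-$.

Finally, for $X,X'\in\fs_+$ we obtain $XX'u\in XE_+\subset E_+$ from \eqref{eq:stable}. Thus $XX'\in\fs_+$.
\end{proof}

It remains to choose the regular pair so that $\fs_\pm$ are $\ad Y$-invariant. Let $D\in\fsp(d+1,\RR)$ be the semisimple part of $\wh Y$. It
preserves $V_\pm$. Since $\fn$ is spanned by eigenvectors of $\ad Y$, we still have $[D,\wh X]=\wh{[Y,X]}$ for $X\in\fn$. In particular
$[D,Z]=Z$. So $D$ preserves the lines $\RR z_\pm$ and the hyperplanes $z_\pm^\perp\cap V_\pm$ of $V_\pm$. By semisimplicity these hyperplanes have
invariant complements $\RR x\subset V_+$ and $\RR y\subset V_-$. The pair $(x,y)$ is regular by Lemma~\ref{lem:lines}. For $X\in\fs_+$,
\[
\wh{[Y,X]}\,y=D\wh Xy-\wh XDy\in\RR z_-,
\]
so $[Y,X]\in\fs_+$ by Lemma~\ref{lem:sub}. The same argument applies to $\fs_-$. Together with Lemma~\ref{lem:count}, this proves
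Theorem~\ref{thm:split}. \qed

\section{Embeddings of the connected shearlet groups}\label{sec5}

By \eqref{eq:k1} and Theorem~\ref{thm:no}, the smallest symplectic group containing $G^+$ is $\Sp(d,\RR)$. In this section $\rho$ is an embedding of
$G^+$ into $\Sp(d,\RR)$, and $\wh X=\rho_*X$ for all $X\in\fg$. We call two embeddings \emph{conjugate} if they differ by an inner automorphism of
$\Sp(d,\RR)$. We call $\rho'$ \emph{equivalent} to $\rho$ if it is conjugate to $\rho\circ\varphi$ for a continuous automorphism $\varphi$ of $G^+$.

\subsection{A canonical base point}

Let $f_0\in\cO_+$ be the functional $f_0(t+X+rY)=t_1$, where $t\in\RR^d$ and $X\in\fs$, and let $\Omega=f_0([\,\cdot\,,\cdot\,])$. Note that
$\Omega(Y,\cdot\,)=f_0$. We call $\rho$ \emph{positive} if $q_{\wh T}\ge0$. For example, $\kappa^+$ is positive.

\begin{lemma}\label{lem:base}
\begin{enumerate}[(i)]
\item The algebra $\wh\fn$ consists of nilpotent matrices, and Lemma~\ref{lem:rank} applies to $\rho_*|_\fn$. In particular, exactly one of $\rho$ and
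$\rho\circ R$ is positive.
\item With $z$ as in Lemma~\ref{lem:rank}, $G^+$ acts simply transitively on each of the two open half-spaces bounded by $z^\perp$.
\item If $\rho$ is positive, there is a vector $v$, unique up to sign, with $q_{\wh X}(v)=f_0(X)$ for all $X\in\fg$. The map $X\mapsto\wh Xv$ is an
isomorphism from $(\fg,\Omega)$ onto $(V,\omega)$, and
\begin{equation}\label{eq:Y}
\wh Yv=-\tfrac12v,\qquad \wh Y\wh Xv=\wh{[Y,X]}\,v-\tfrac12\wh Xv .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi$ be as in Lemma~\ref{lem:lin}, and let $z$ be given by Lemma~\ref{lem:rank} for $\phi$. Differentiating Lemma~\ref{lem:lin}(ii) shows that,
for $X\in\fn$, the matrix $F=\wh X-\phi(X)$ commutes with $\phi(\fn)$. By \eqref{eq:moment}, $Fw$ is orthogonal to $\phi(\fn)w=z^\perp$ for every
$w\notin z^\perp$. So $FV\subset\RR z$, and $F$ is a multiple of $\phi(T)$. Hence $\wh\fn\subset\phi(\fn)$ consists of nilpotent matrices.

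(ii), (iii) The moment map $m\colon V\to\fg^*$, $m(w)(X)=q_{\wh X}(w)$, is equivariant. It sends $V\setminus z^\perp$ into one of $\cO_\pm$, namely into
$\cO_+$ if $\rho$ is positive. For $w\notin z^\perp$, the map $X\mapsto\wh Xw$ is bijective by \eqref{eq:moment} and Lemma~\ref{lem:basic}(ii). So the orbits in
the two invariant half-spaces are open, and each half-space is one orbit. The stabilizer of $w$ fixes $m(w)$ and is therefore trivial. It follows that $m$ maps
each half-space bijectively onto the coadjoint orbit. As $m(-w)=m(w)$, we obtain $v$ and its uniqueness up to sign. Finally,
\[
\omega\bigl(\wh Yv+\tfrac12v,\wh Xv\bigr)=\Omega(Y,X)-f_0(X)=0\qquad\text{for all }X\in\fg,
\]
which gives \eqref{eq:Y}.
\end{proof}

\subsection{Classification and uniqueness}

Assume first that $\fs^2=0$. Then $X_i=e_1e_i^\top$, the exponents $\lambda_i$ are arbitrary, and $\Sh^+$ is included. The algebra $\fn=W\oplus\RR T$ is a
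Heisenberg algebra, where
\[
W=\fn\cap\ker f_0=\spn\{X_i,e_i:2\le i\le d\},\qquad [X,X']=\Omega(X,X')T\quad(X,X'\in W).
\]
Let $\delta=\ad Y|_W$. Then $\delta-\frac12\in\fsp(W,\Omega)$. For a symmetric trilinear form $C$ on $W$, define $C_X\in\fsp(W,\Omega)$ by
$\Omega(C_XX',X'')=C(X,X',X'')$. Let $\cC$ be the set of those $C$ for which
\begin{gather}
C_XC_{X'}=0,\label{eq:Ca}\\
C(\delta X,X',X'')+C(X,\delta X',X'')+C(X,X',\delta X'')=C(X,X',X'')\label{eq:Cb}
\end{gather}
for all $X,X',X''\in W$. Condition \eqref{eq:Cb} is equivalent to $[\delta,C_X]=C_{\delta X}$. The centralizer $\Gamma$ of $\delta$ in $\Sp(W,\Omega)$ acts on $\cC$.
For a positive embedding $\rho$ with base point $v$ we put
\[
C_\rho(X,X',X'')=\omega(\wh X\wh{X'}v,\wh{X''}v),\qquad X,X',X''\in W .
\]

\begin{theorem}\label{thm:class}
Let $\fs^2=0$. The map $\rho\mapsto C_\rho$ induces a bijection from the conjugacy classes of positive embeddings $G^+\to\Sp(d,\RR)$ onto $\cC$. It also induces a
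bijection from the equivalence classes of all embeddings onto $\cC/\Gamma$.
\end{theorem}

\begin{proof}
Let $\rho$ be positive and $C=C_\rho$. Identify $X\in W$ with $\wh Xv$ and normalize $z=\wh Tv$. By Lemma~\ref{lem:base},
\begin{equation}\label{eq:model}
V=\RR v\oplus W\oplus\RR z,\qquad \omega|_W=\Omega,\qquad \omega(z,v)=2,\qquad W\perp\{v,z\}.
\end{equation}
The form $C$ is symmetric in the last two arguments because $\wh X\in\fsp(d,\RR)$. It is symmetric in the first two because $[\wh X,\wh{X'}]v\in\RR z$.
For $X,X'\in W$ we have $\wh XX'\in z^\perp$ and $\omega(\wh XX',v)=\Omega(X,X')$. With \eqref{eq:Y} this determines the whole representation:
\begin{equation}\label{eq:normal}
\begin{array}{lll}
\wh Tv=z, & \wh TX'=0, & \wh Tz=0,\\[2pt]
\wh Xv=X, & \wh XX'=C_XX'+\frac12\Omega(X,X')z,\quad & \wh Xz=0,\\[2pt]
\wh Yv=-\frac12v,\quad & \wh YX'=(\delta-\frac12)X', & \wh Yz=\frac12z .
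\end{array}
\end{equation}
So $C_\rho$ determines $\rho$ up to conjugation, and it clearly depends only on the conjugacy class.

Now let $C$ be any symmetric trilinear form. The operators \eqref{eq:normal} on the space \eqref{eq:model} lie in its symplectic Lie algebra and satisfy
$[\wh X,\wh T]=0$ and $[\wh Y,\wh T]=\wh T$. The operators
\[
[\wh X,\wh{X'}]-\Omega(X,X')\wh T\qquad\text{and}\qquad[\wh Y,\wh X]-\wh{\delta X}
\]
annihilate $v$ and $z$. On $W$ they equal $[C_X,C_{X'}]$ and $[\delta,C_X]-C_{\delta X}$, respectively. Hence \eqref{eq:normal} is a representation of $\fg$ if and
only if \eqref{eq:Cb} holds and the $C_X$ commute.

That commutativity is equivalent to \eqref{eq:Ca} is due to Baues and Cort\'es \cite{BC}; we recall the argument. Consider
\begin{equation}\label{eq:four}
\Omega(C_XC_{X'}X'',X''')=-\Omega(C_{X'}X'',C_XX''').
\end{equation}
If the $C_X$ commute, the left side is symmetric in $X,X',X''$. The right side is symmetric in $X,X'''$. So the form is totally symmetric. It also changes sign when
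the pairs $(X',X'')$ and $(X,X''')$ are exchanged, and therefore it vanishes.

Thus $C_\rho\in\cC$, and every $C\in\cC$ gives an injective representation of $\fg$. The corresponding homomorphism of the simply connected group $G^+$ has discrete,
hence central, hence trivial kernel. It is a positive embedding with base point $v$ and form $C$. This proves the first assertion.

Every embedding is equivalent to a positive one. Suppose that $\rho$ and $\rho\circ\varphi$ are both positive. By Lemma~\ref{lem:basic}(iii), $\varphi_*$ preserves $\fn$ and
$\RR T$, and positivity gives $f_0\circ\varphi_*\in\cO_+$. Composing $\varphi$ with an inner automorphism does not change the conjugacy class of $\rho\circ\varphi$. So by
Lemma~\ref{lem:basic}(ii) we may assume $f_0\circ\varphi_*=f_0$. Then $\varphi_*$ preserves $\Omega$, $T$ and $W$. It also fixes $Y$, the only element with
$\Omega(Y,\cdot\,)=f_0$. Hence $g=\varphi_*|_W\in\Gamma$. The two embeddings have the same base point, so $C_{\rho\circ\varphi}=C_\rho(g\,\cdot,g\,\cdot,g\,\cdot)$.
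Conversely, every $g\in\Gamma$ extends to an automorphism of $\fg$ fixing $T$ and $Y$. This proves the second assertion.
\end{proof}

We call $Y$ \emph{resonant} if one can choose $w_i\in\{\lambda_i,1-\lambda_i\}$, $2\le i\le d$, so that $w_i+w_j+w_k=1$ for some indices $i,j,k$, not necessarily
distinct. We return to an arbitrary algebra $\fs$.

\begin{theorem}\label{thm:unique}
All embeddings of a connected generalized shearlet group $G^+$ into $\Sp(d,\RR)$ are equivalent if and only if $\fs^2=0$ and $Y$ is not resonant. In that case every
embedding is conjugate to $\kappa^+$ or to $\kappa^+\circ R$.
\end{theorem}

\begin{proof}
Let $\fs^2\ne0$. For an embedding $\rho$, let $\nu(\rho)$ be the dimension of the space of those elements of $\fn$ whose Hamiltonian vanishes on $z^\perp$. By
Lemma~\ref{lem:basic}(iii), $\nu$ is invariant under equivalence. For both $\kappa^+$ and $\kappa^\square$ we have $V=\cA\times\RR^d$ and $z^\perp=\fs\times\RR^d$. The
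Hamiltonian of $t+X$, with $t\in\RR^d$ and $X\in\fs$, is
\[
(x,\xi)\mapsto\tfrac12\langle\Phi(x),t\rangle+c\,\langle Xx,\xi\rangle,
\]
where $c=1$ and $c=\frac12$, respectively. It vanishes on $z^\perp$ if and only if $X\fs=0$ and $t$ annihilates $\Phi(\fs)$. For $\kappa^+$ we have $\Phi(\fs)=0$, whereas for
$\kappa^\square$ the set $\Phi(\fs)$ spans $\fs^2$. So $\nu(\kappa^+)-\nu(\kappa^\square)=\dim\fs^2>0$, and the two embeddings are inequivalent.

Let $\fs^2=0$. Since $\{0\}$ is a $\Gamma$-orbit in $\cC$, by Theorem~\ref{thm:class} it suffices to show that $\cC\ne\{0\}$ exactly when $Y$ is resonant. For a symmetric
trilinear form $C$ let $U=\spn\{C_XX':X,X'\in W\}$, so that $U^\perp=\{X:C(X,\cdot,\cdot)=0\}$. By \eqref{eq:four}, condition \eqref{eq:Ca} says that $U$ is isotropic.
Condition \eqref{eq:Cb} implies that $U$ is $\delta$-invariant. An invariant isotropic subspace extends to an invariant Lagrangian $\Lambda$, by adding eigenvectors in
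$U^\perp/U$ one at a time. Hence $\cC$ consists of the forms satisfying \eqref{eq:Cb} that descend to $W/\Lambda$ for some $\delta$-invariant Lagrangian $\Lambda$.

If $w_2,\dots,w_d$ are the eigenvalues of $\delta$ on $W/\Lambda$, then those on $\Lambda$ are the $1-w_i$. So after reordering $w_i\in\{\lambda_i,1-\lambda_i\}$. Every such choice
occurs, with $\Lambda$ spanned by one of $X_i,e_i$ for each $i$. Finally, $W/\Lambda$ carries a nonzero form satisfying \eqref{eq:Cb} if and only if $w_i+w_j+w_k=1$ for some $i,j,k$.
\end{proof}

\begin{corollary}\label{cor:S}
The embedding of $\Sh^+$ into $\Sp(d,\RR)$ is unique up to equivalence if and only if
\[
\gamma\notin\{\tfrac13,\tfrac23\}\quad\text{for }d=2,\qquad\qquad\gamma\notin\{0,\tfrac13,\tfrac23,1\}\quad\text{for }d\ge3 .
\]
For $\gamma\in\{\frac13,\frac23\}$ the equivalence classes correspond to the real cubic forms in $d-1$ variables modulo $\GL(d-1,\RR)$. There are two classes for $d=2$, five for
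$d=3$, and uncountably many for $d\ge4$.
\end{corollary}

\begin{proof}
The sums $w_i+w_j+w_k$ are $3\gamma$, $3-3\gamma$, $1+\gamma$ and $2-\gamma$. The last two need two distinct indices, hence $d\geq3$.
For $\gamma\in\{\frac13,\frac23\}$ the eigenspaces of $\delta$ for $\frac13$ and $\frac23$ are complementary Lagrangians. So $\Gamma\cong\GL(d-1,\RR)$, and $\cC$ is the space of all cubic
forms on the first of them. The real binary cubics have the normal forms $0$, $x^3$, $x^2y$, $xy(x+y)$ and $x(x^2+y^2)$. For $d\ge4$ we have
$\dim\cC=\binom{d+1}{3}>(d-1)^2=\dim\Gamma$.
\end{proof}

For $d=2$ this recovers \cite[Theorem~3.4]{DDDHST}, and the nonzero cubic accounts for the non-standard embeddings noted in \cite[Remark~4.3]{DDDHST}. For $\fs^2\ne0$, for instance
for $\Sh_T^+$ with $d\ge3$, we have shown non-uniqueness but do not list all embeddings.

\subsection{Metaplectic representations}

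Inequivalent embeddings nevertheless lead to the same analysis. Let $\pi_\pm$ be the restriction of
\[
\pi(t,h)F(y)=|\det h|^{-1/2}F\bigl(h^{-1}(y-t)\bigr),\qquad (t,h)\in G^+,
\]
to the functions in $L_2(\RR^d)$ whose Fourier transform vanishes outside $\{\pm\xi_1>0\}$. An embedding $\rho$ lifts uniquely to the metaplectic group, and composition with the metaplectic
representation gives a representation $\mu_\rho$ of $G^+$ on $L_2(\RR^d)$. We normalize as in \cite{DDDHST}: on the connected group of matrices
$\left(\begin{smallmatrix}M&0\\ \sigma M&M^{-\top}\end{smallmatrix}\right)$ with $\det M>0$, the metaplectic representation is
\begin{equation}\label{eq:mp}
F(x)\mapsto(\det M)^{-1/2}e^{\pi i\,x^\top\sigma x}F(M^{-1}x).
\end{equation}

We use the following theorem of Bernat and Pukanszky \cite[Chapter~VI]{Be}. Consider an exponential solvable Lie group with Lie algebra $\fg$, and let $f\in\fg^*$. Let $\fp$ be a subalgebra which is
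maximal isotropic for $f([\,\cdot\,,\cdot\,])$ and such that $f+\fp^\perp$ lies in the coadjoint orbit of $f$. Then the representation induced from the character $\exp X\mapsto e^{if(X)}$ of $\exp\fp$ is
irreducible, and its equivalence class depends only on the orbit of $f$. The group $G^+$ is exponential, since it is simply connected and solvable and $\ad\fg$ has real eigenvalues.

\begin{theorem}\label{thm:meta}
Let $\rho$ be any embedding of a connected generalized shearlet group $G^+$ into $\Sp(d,\RR)$. Then $\mu_\rho\cong\pi_-\oplus\pi_-$ if $\rho$ is positive, and $\mu_\rho\cong\pi_+\oplus\pi_+$ otherwise.
\end{theorem}

\begin{proof}
Since $\pi_-\circ R\cong\pi_+$, we may assume that $\rho$ is positive. The algebra $\wh\fn$ consists of nilpotent matrices, and $\wh Y$ has real eigenvalues by \eqref{eq:Y}. So for every
$\wh\fg$-invariant isotropic subspace $U\neq U^\perp$ there is a common real eigenvector of $\wh\fg$ in $U^\perp/U$. Starting from $\RR z$, we obtain an invariant Lagrangian containing $z$.

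Conjugating $\rho$ does not change the class of $\mu_\rho$. We may therefore assume that this Lagrangian is $\{0\}\times\RR^d$ and that $z$ is a multiple of $(0,e_1)$. Then $\mu_\rho$ is given by \eqref{eq:mp} with
$M=M(g)$ and $\sigma=\sigma(g)$. By Lemma~\ref{lem:base},
\[
M(\exp rT)=I,\qquad\sigma(\exp rT)=cr\,e_1e_1^\top\quad\text{with }c>0,
\]
and $G^+$ acts through $M$ transitively on $\Theta=\{x_1>0\}$ and on $-\Theta$. The subrepresentations on $L_2(\Theta)$ and $L_2(-\Theta)$ are intertwined by $F(x)\mapsto F(-x)$.

Let $P$ be the stabilizer of $e_1\in\Theta$ and $\fp$ its Lie algebra. Then $\dim\fp=d$ and $T\in\fp$, and $P$ is connected because $\Theta$ is simply connected. By \eqref{eq:mp}, the representation on $L_2(\Theta)$ is
$\Ind_P^{G^+}\chi$, where $\chi(g)=e^{\pi i\sigma(g)_{11}}$. Choose $f\in\fg^*$ such that $\chi$ has differential $if|_\fp$. Then $f(T)=\pi c>0$ and $f([\fp,\fp])=0$, so $\fp$ is maximal isotropic. Since $T\in\fp$, we also have
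$f+\fp^\perp\subset\cO_+$. Thus $\Ind_P^{G^+}\chi$ is the irreducible representation attached to $\cO_+$.

Taking Fourier transforms shows that $\pi_-$ is induced from the character $e^{2\pi it_1}$ of $\RR^d$. The pair $(2\pi f_0,\RR^d)$ satisfies the same conditions, so $\pi_-$ is attached to $\cO_+$ as well.
\end{proof}

Equivalent representations of isomorphic groups have isomorphic coorbit spaces \cite[Section~5.2]{DDDHST}. Hence, up to isomorphism and the reflection $R$, the metaplectic coorbit spaces introduced there do not depend on which
embedding into $\Sp(d,\RR)$ is used to define them.

\end{document}
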